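# Persistence of the $P_\ell$ regimes in one-dimensional non-Hermitian quasicrystals with power-law hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Aubry–André–Harper chain with hopping $1/s^a$ and potential $\Delta\cos(2\pi\beta j+ik)$. Numerical work has suggested that only four plateaus $P_\ell$ of the fraction of ergodic, real-energy states survive at small $k$, and none at large $k$. We prove that in the thermodynamic limit the real-energy fraction has infinitely many exact plateaus, however strong the non-Hermiticity. For $0<a<1$ and every $k>0$, all but finitely many $P_\ell$ exist, and for large $k$ all of them do. For every $a>0$ and large $k$, plateaus occur at a positive density of the values $j\beta \bmod 1$. A plateau of order $m$ has relative width $e^{-km(1+o(1))}$. We locate these plateaus and find the exact prefactor of the width at large $k$.

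## I. INTRODUCTION

The Aubry–André–Harper (AAH) chain has a localization transition but no mobility edge. Power-law hopping creates one. Deng et al. [1] found that the fraction of ergodic states then locks to the values $\beta^\ell$ on a sequence of regimes $P_\ell$. Roy and Sharma [2] extended this observation to other metallic means. For the complex potential obtained as $k\to\infty$ at fixed $\Delta e^k$, Xu, Xia and Chen [3] found a smooth edge independent of $\beta$.

Peng, Cheng and Gao [4] examined finite $k$. At $k=0.8$ they observed $P_1,\dots,P_4$ and concluded that higher regimes are absent. At $k=3$ they concluded that all the regimes are destroyed. Their analytical edge for $a=2$ neglects one of the two hoppings in momentum space and contains no plateau. Later work on plateaus in related non-Hermitian chains [5,6] is also numerical.

It is known that the real spectrum of such models is governed by the Lyapunov exponent of a Hermitian chain [7–9]. For $C^2$ cosine-type potentials at large coupling, this exponent is continuous and the gaps are open [10,11]. Those results apply to the momentum-space chain only for $a>3$. Moreover, an open gap does not imply a plateau. The exponent must be larger at almost every energy below the gap than at almost every energy above it, and the difference is exponentially small.

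We prove this ordering for every $a>0$, including $a\le1$, where the momentum-space potential is unbounded. To our knowledge, this is the first proof that plateaus exist in this model. We adapt three known ideas: the resonance analysis of Refs. [12,13], the Cartan estimates of Bourgain, Goldstein and Schlag [14], and the contour deformation of Sorets and Spencer [15].

Section II defines the model. Sections III and IV give the results for arbitrary and for strong non-Hermiticity. Section V derives them from a description of the $PT$-breaking edge, and Sec. VI concludes. The estimates are proved in the appendices.

## II. MODEL AND HAMILTONIAN

For $a,\Delta,k>0$, the Hamiltonian is

$$H=-\sum_{j,s}s^{-a}(c_j^\dagger c_{j+s}+{\rm H.c.})+\Delta\sum_j\cos(2\pi\beta j+ik)\,c_j^\dagger c_j .\tag{1}$$

We use a ring of $L$ sites with $1\le s\le L/2$, and replace $\beta$ by its continued-fraction convergent with denominator $L$.

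Write $|x|_{\mathbb T}$ for the distance from $x$ to $\mathbb Z$. We assume that $|j\beta|_{\mathbb T}\ge c/|j|$ for $j\neq0$, which holds for all metallic means. Then $n$ consecutive points of an orbit $\theta+j\beta$ are $c/n$-separated and $C/n$-dense. Throughout, $c$ and $C$ are positive constants.

Let $\mu$ be the limiting eigenvalue distribution as $L\to\infty$. We study the real-energy fraction

$$\lambda(\Delta,k)=\mu(\mathbb R).$$

References [3,4] identify the real-energy states numerically with the ergodic states. Our theorems concern $\lambda$ as defined here.

The dispersion of the hopping term is

$$V(\theta)=-2\sum_{s\ge1}\frac{\cos2\pi s\theta}{s^a}=-\frac1{\Gamma(a)}\int_0^\infty x^{a-1}\Big(\frac{\sinh x}{\cosh x-\cos2\pi\theta}-1\Big)dx .\tag{2}$$

This formula and the expansion of the polylogarithm at $1$ give three facts.

- **(V1)** $V$ is even, integrable, and analytic for $0<{\rm Re}\,\theta<1$. Also $V=-q(\cos2\pi\theta)$ with $q',q''>0$ on $[-1,1)$.
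- **(V2)** As $\theta\to0^+$, $V$ is an analytic function plus a multiple of $\theta^{a-1}$, or of $\theta^{a-1}\ln\theta$ if $a$ is an odd integer. For $a<1$, $V\sim-2\Gamma(1-a)\sin(\pi a/2)(2\pi\theta)^{a-1}$.
- **(V3)** Consequently ${\rm mes}\{|V-E|\le\eta\langle E\rangle\}\le C\sqrt\eta$ for all real $E$, where $\langle E\rangle=1+|E|$.

As in Refs. [3,4], put $G(z)=\int_0^1\ln|V-z|\,d\theta$. For $E=-q(x_E)$,

$$G(E)=-\ln2+\int_0^1\ln\frac{q(x)-q(x_E)}{x-x_E}\,d\theta,\qquad x=\cos2\pi\theta .$$

Convexity of $q$ shows that $G$ is analytic with $G'<0$ inside the range of $V$. It is continuous on $\mathbb R$ and strictly decreasing on $(-\infty,\max V]$.

With $t=\Delta/2$, the Hermitian momentum-space chain is

$$(h(\theta)\psi)_j=-t(\psi_{j+1}+\psi_{j-1})+V(\theta+j\beta)\psi_j .\tag{3}$$

Let $N$ be its density-of-states measure, $\Sigma={\rm supp}\,N$, and $N(E)=N((-\infty,E))$. The Thouless formula gives its Lyapunov exponent:

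$$\gamma(z)=U(z)-\ln t,\qquad U(z)=\int\ln|z-x|\,dN(x).$$

The next lemma adapts Refs. [7,8] and is proved in Appendix A.

**Lemma 1.** The limit $\mu$ exists, and $\lambda\le N\{\gamma\ge k\}$. If $\gamma>k$ on $(-\infty,E)$, then $\lambda\ge N(E)$.

A *label* of order $m\ge1$ is a number $\lambda_*\in(0,1)$ with $\lambda_*\equiv\pm m\beta\pmod 1$. It is *admissible* if $\lambda_*\notin2\mathbb Z+2\beta\mathbb Z$.

For a metallic mean with generalized Fibonacci numbers $F_\ell$, the label $\beta^\ell=|F_\ell\beta-F_{\ell-1}|$ is admissible. It has order $F_\ell$, and $F_\ell\beta^\ell$ is bounded. The silver-mean fractions reported in Ref. [4] are admissible too.

A *plateau* at $\Delta_*$ of relative width $w$ is a connected component of $\{\Delta:\lambda(\Delta,k)=\lambda_*\}$ that contains $\Delta_*$ and has length $w\Delta_*$. We write $P_\ell$ for a plateau with $\lambda_*=\beta^\ell$.

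Changing the sign of $\beta$ only reflects the chain (3). We therefore arrange that $\lambda_*\equiv-m\beta$ and set

$$\theta_*=\lambda_*/2,\qquad\theta_j=\theta_*+j\beta,\qquad\text{so that }\theta_m\equiv-\theta_* .$$

## III. PLATEAUS UNDER AN ARBITRARY NON-HERMITIAN EFFECT

For long-range hopping, no largeness assumption on $k$ is needed.

**Theorem 1.** Let $0<a<1$ and $k_1,Q>0$. There is $m_0$ such that, for every $k\ge k_1$, every admissible label with $m\ge m_0$ and $m\lambda_*\le Q$ has a plateau. As $m\to\infty$, uniformly in $k\ge k_1$,

$$\Delta_*=\frac{|V(\lambda_*/2)|}{\sinh k}\,(1+o(1)),\qquad \ln w=-km\,(1+o(1)).\tag{4}$$

Thus, for any metallic mean and any $k>0$, all but finitely many $P_\ell$ exist. They lie at

$$\Delta_\ell\sim\frac{2\Gamma(1-a)\sin(\pi a/2)}{\sinh k}\,(\pi\beta^\ell)^{a-1},$$

and have relative widths $e^{-kF_\ell(1+o(1))}$.

This includes the cases $a=0.5$, $k=0.8$ and $a=0.5$, $k=3$ of Ref. [4]. In both, the hierarchy is infinite. Its widths decrease doubly exponentially in $\ell$, so a numerical scan can resolve only the first few.

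## IV. PLATEAUS UNDER THE STRONG NON-HERMITIAN EFFECT

Call a label *$\alpha$-regular* if $|\lambda_*-j\beta|_{\mathbb T}\ge\alpha(1+|j|)^{-2}$ for every integer $j$ for which the left side is nonzero. Every label is $\alpha$-regular for some $\alpha>0$.

**Theorem 2.** Let $a,\alpha>0$. There is $k_0$ such that, for every $k\ge k_0$, every admissible $\alpha$-regular label has a plateau. Put $E_0=V(\lambda_*/2)$. As $k\to\infty$, uniformly over these labels,

$$\Delta_*=2e^{G(E_0)-k}(1+o(1)),\qquad\ln w=-km\,(1+o(1)).\tag{5}$$

For each fixed label,

$$w=\frac{2|G'(E_0)|\,e^{m[G(E_0)-k]}}{\prod_{j=1}^{m-1}|V(\theta_j)-E_0|}\,(1+o(1)).\tag{6}$$

The theorem covers a positive density of labels. Consider $i\beta\bmod1$ with $0<|i|\le I$. By equidistribution, the admissible fraction tends to $3/4$. For small $\alpha$, separation of the orbit shows that a given $j$ spoils the regularity of at most $C\alpha I(1+|j|)^{-2}$ labels if $|j|\le I$, and of none if $|j|>I$. Hence the labels covered have lower density at least $3/4-C\alpha$.

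Applying Theorem 2 to the finitely many $P_\ell$ left out of Theorem 1 gives the following.

**Corollary.** For $0<a<1$, any metallic mean and all sufficiently large $k$, every regime $P_\ell$ with $\ell\ge1$ exists.

For $a=2$ the constants are elementary:

$$G(E_0)=\ln\frac{\pi^2}2-2+\lambda_*\ln\lambda_*+(2-\lambda_*)\ln(2-\lambda_*),\qquad |G'(E_0)|=\frac{\ln[(2-\lambda_*)/\lambda_*]}{\pi^2(1-\lambda_*)} .$$

For the golden-mean $P_1$, the leading terms are $\Delta_*\approx1.55e^{-k}$ and $w\approx0.33e^{-k}$. At $k=3$ they correspond to an interval of length only about $10^{-3}$ in $\Delta$.

## V. $PT$ SYMMETRY BREAKING AT A SPECTRAL GAP

We treat two limits together. In each, $t=t_0(1+\xi)$ and $\varepsilon\to0$.

- **(S)** The label is as in Theorem 2. Set $\varepsilon=t_0=e^{-\kappa}$ and $\mathcal E=1$.
- **(D)** The label is as in Theorem 1 and $m\to\infty$. Set $\mathcal E=|V(\theta_*)|=1/\varepsilon$ and $t_0=\mathcal E/(2\sinh\kappa)$, with $\kappa\ge k_1/2$.

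From now on, except in Appendix A, energies are measured in units of $\mathcal E$. The chain has potential $v=V/\mathcal E$ and hopping $b=t/\mathcal E=b_0(1+\xi)$, and $\gamma=U-\ln b$.

Put $p=v'(\theta_*)$. Then $p\asymp1$ in (S) and $p\asymp m$ in (D). We use the following reference quantities.

| | (S) | (D) |
|---|---|---|
| $U_0(z)$ | $G(z)$ | $\ln\max_\pm\lvert z\pm\sqrt{z^2-4b^2}\rvert-\ln 2$ |
| $E_0$ | $V(\theta_*)$ | $-\coth\kappa$ |
| $f_0(y,E,\xi)$ | $v(\theta_*+y/p)-E$ | $v(\theta_*+y/p)+\sqrt{E^2-4b^2}$ |
| $Z,\ Y,\ g$ | $1,\ 0,\ -G'(E_0)$ | $\coth\kappa,\ \sinh^{-2}\kappa,\ 1$ |

At $(y,E,\xi)=(0,E_0,0)$ we have

$$f_0=0,\quad\nabla f_0=(1,-Z,-Y),\quad\nabla_{E,\xi}(U_0-\ln b)=(-g,-Z),\quad Z^2-gY=1.\tag{7}$$

Both $g$ and $Z$ are bounded above and away from zero. All constants and $o(1)$ terms below are uniform in the label and in $\kappa$.

**Proposition.** There are $E_*=E_0+o(1)$ and $\gamma_*=U_0(E_0)-\ln b_0+o(1)$, defined at $\xi=0$, with the following properties. First,

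$$\tau_*:=\frac{b_0^m}{|\det(h_{[1,m-1]}(\theta_*)-E_*)|}=e^{-\kappa m(1+o(1))}.\tag{8}$$

Second, let $|\xi|\le3g\tau_*$ and $k_\pm=\gamma_*+(\pm g\tau_*-\xi)/Z$. Then $\Sigma$ has an open gap $(E_-,E_+)$ on which $N(E)=\lambda_*$. Up to errors $o(\tau_*)$,

- $\gamma(E_-)=k_+$ and $\gamma(E_+)=k_-$;
- $\gamma\ge k_+$ on $(-\infty,E_-]$;
- $\gamma\ge k_-$ on $[E_-,E_+]$;
- $\gamma\le k_-$ on $[E_+,\max\Sigma]$.

The proof occupies Appendices B–D.

*Proof of Theorems 1 and 2.* The gap edges depend continuously on $t$. Near them, $\gamma$ is jointly continuous in $(E,t)$ by Lemma 2 of Appendix B.

At $\xi=0$, $\gamma(E_-)$ equals $\kappa+G(E_0)+o(1)$ in (S) and $\kappa+o(1)$ in (D). By the intermediate value theorem we can choose $t_0$ so that $\gamma(E_-)=k$. This gives the positions in (4) and (5).

Now vary $\xi$, and fix a small $\sigma>0$. There are three cases.

1. If $k_-+\sigma\tau_*<k<k_+-\sigma\tau_*$, then $\gamma>k$ below the gap and $\gamma<k$ on the spectrum above it. Lemma 1 gives $\lambda=\lambda_*$ exactly.
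2. If $k>k_++\sigma\tau_*$, then $\gamma<k$ on $\Sigma\cap[E',\infty)$ for some $E'<E_-$. Hence $\lambda<\lambda_*$.
3. If $k<k_--\sigma\tau_*$, then $\gamma>k$ on $(-\infty,E')$ for some $E'>E_+$. Hence $\lambda>\lambda_*$.

Since $\sigma$ is arbitrary, there is a plateau with $w=2g\tau_*(1+o(1))$. Equation (8) gives the widths in (4) and (5). For a fixed label in (S), the determinant in (8) tends to $\prod_{j=1}^{m-1}(V(\theta_j)-E_0)\ne0$, which gives (6). ∎

## VI. CONCLUSION

The real-energy fraction locks to a gap label when the $PT$-breaking edge crosses a gap of the momentum-space chain. Strong non-Hermiticity narrows these plateaus exponentially but does not remove them. The complete independence of $\beta$ found in Ref. [3] is thus a property of the limit $k=\infty$.

The thresholds $k_0$ and $m_0$ are not explicit. For $a\ge1$ and fixed large $k$, we obtain infinitely many plateaus and an initial segment of the $P_\ell$ hierarchy that grows with $k$, but not the whole hierarchy. We have not proved the numerically observed equivalence between real energy and unit fractal dimension.

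## APPENDIX A: THE LIMITING EIGENVALUE DISTRIBUTION

The Fourier transform turns (1) into a ring with hoppings $te^{\pm k}$ and diagonal entries $V_L(j\beta_L)$. Here $\beta_L$ is the convergent, and $V_L$ is the series (2) truncated at $L/2$. If $h_L$ denotes this ring at $k=0$, expansion of the determinant gives

$$\det(z-H)=\det(z-h_L)-t^L(2\cosh kL-2).$$

Abel summation shows that $V_L\to V$ locally uniformly away from $0$, and that $|V_L|\le C/\max(|\theta|_{\mathbb T},1/L)$. Cutting the ring into long blocks, we see that the eigenvalue distribution of $h_L$ tends to $N$. Its moment of order $1/2$ stays bounded. Hence $L^{-1}\ln|\det(z-h_L)|\to U(z)$ for nonreal $z$.

It follows that $L^{-1}\ln|\det(z-H)|\to\ln t+\max(\gamma,k)$ almost everywhere. These functions are subharmonic and locally bounded above, so they also converge in $L^1_{\rm loc}$. Therefore

$$2\pi\mu=\nabla^2\max(\gamma,k),\qquad 2\pi N=\nabla^2\gamma .$$

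The function $\gamma(x+iy)$ increases with $|y|$. If $\gamma>k$ on $(-\infty,E)$, then $\mu=N$ on the half-plane ${\rm Re}\,z<E$. This proves the lower bound.

For the upper bound, test both Laplacians against $\varphi(x)\chi(y/\eta)$. Here $\varphi\ge0$, and $\chi$ is a cutoff that decreases in $|y|$ and equals $1$ near $0$. As $\eta\to0$, only the terms containing $\partial_y$ remain. Since $0\le\partial_y\max(\gamma,k)\le\partial_y\gamma$ for $y>0$, we obtain $\mu|_{\mathbb R}\le N$. Finally, $\mu$ vanishes on the open set $\{\gamma<k\}$. ∎

## APPENDIX B: CONTINUITY OF THE LYAPUNOV EXPONENT

Set $\delta_0=1/\ln(1/\varepsilon)$ and $\omega(\eta)=\exp(-|\ln\eta|^{1/40})$. Subscripts on $h$ denote restriction to an interval. We ignore the countably many phases whose orbit contains $0$.

**Lemma 2.** Let $|\xi|\le\delta_0$. Let $E$ be any real energy in (S). In (D), let $E\le E_0+c_0$, where $c_0=\frac12\tanh(k_1/4)$. For all small $\varepsilon$ and $\eta$, uniformly,

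$$0\le U(E+i\eta\langle E\rangle)-U(E)\le\omega(\eta),\qquad|U(E)-U_0(E)|\le2\omega(\sqrt\varepsilon).\tag{B1}$$

*Proof.* Divide $h$ and $E$ by $\langle E\rangle$. Then $b,|E|\le1$, and $v$ is $V$ times a number in $(0,1]$. In (D) we also have $-E-2b\ge c$.

Write $\mathcal G_\Lambda=(h_\Lambda-E)^{-1}$. Call a box of $2n+1$ sites *good* if

$$\|\mathcal G_\Lambda\|\le e^{\sqrt n},\qquad b|\mathcal G_\Lambda(x,e)|\le\tfrac18\quad\text{for each endpoint $e$ and }|x-e|\ge n .$$

Call it *fair* if these bounds hold with $e^{2\sqrt n}$ and $1/4$. We prove that, for $n$ at least a large constant $n_0$,

$${\rm mes}\{\theta:[-n,n]\text{ is not good}\}\le e^{-n^{1/20}}.\tag{B2}$$

*Step 1: initial scales.* Let $n_0\le n\le n_0^{400}$, and take $\varepsilon$ small. In (S), the box is good if $|v-E|\ge2e^{-\sqrt n}$ at every site, so (V3) gives (B2). In (D), $v\to0$ in $L^1$ and the free box is good with a margin, so (B2) holds again.

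*Step 2: a resolvent bound.* Assign to each site of $[-R,R]$ the nearest box of radius $n$ contained in $[-R,R]$. Let $B$ contain all sites whose box is not fair, and let $P_B$ be the projection on $B$.

Suppose that $(h_{[-R,R]}-E-iP_B)\psi$ has norm $1$. Taking the imaginary part of its inner product with $\psi$ gives $\|P_B\psi\|^2\le\|\psi\|$. Solving the equation in each fair box gives

$$\|\psi\|_\infty\le e^{2\sqrt n}(1+\|P_B\psi\|)+\tfrac12\|\psi\|_\infty .$$

Combining these inequalities with $\|\psi\|\le\sqrt{2R+1}\,\|\psi\|_\infty$ yields

$$\|(h_{[-R,R]}-E-iP_B)^{-1}\|\le CRe^{4\sqrt n}.\tag{B3}$$

*Step 3: counting unfair boxes.* Assume (B2) at scale $n$. Remove the $e^{-n}$-neighborhoods of the singular phases $-j\beta$, $|j|\le n$. Cover the rest by $O(n^2)$ intervals, each at most one tenth as long as its distance from those phases. On each interval, polynomials of degree $O(n)$ approximate all site potentials to within $e^{-n}$.

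For the polynomial potential, impose the Hilbert–Schmidt bound $\|\mathcal G\|_{\rm HS}\le e^{3\sqrt n/2}$ and the endpoint bounds with $3/16$. These are $O(n)$ polynomial inequalities of degree $O(n^2)$. They follow from goodness and imply fairness. Thus the unfair phases lie in at most $n^6$ arcs, of total length at most $2e^{-n^{1/20}}$.

Now let $R>n_0^{400}$, and assume (B2) at $n_1=\lceil R^{1/400}\rceil$ and $n_2=\lceil R^{1/10}\rceil$. By separation of the orbit, at most $Cn_1^6$ sites of $[-R,R]$ have an unfair box of radius $n_1$, whatever the phase.

*Step 4: the norm at scale $R$.* Put $r=e^{-n_1}$. Cover the circle by $O(1/r)$ intervals

$$\{\theta=\vartheta\pm r'e^{-\zeta}:\zeta\ge1\},\qquad r\le r'\le10r .$$

Choose them so that the disk $|\theta-\vartheta|\le2r'$ contains no singular phase $-j\beta$, $|j|\le R$, except possibly $\vartheta$.

Fix one interval, and let $j_0$ minimize $|\vartheta+j\beta|_{\mathbb T}$. Let $B$ consist of the sites with unfair $n_1$-boxes at $\vartheta$ and the sites within $2n_1$ of $j_0$. Then $M:=|B|\le Cn_1^6$.

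Write $h_{[-R,R]}-E=K+W$, where $W$ is $iP_B$ plus the potential at $j_0$. The other site potentials have derivatives $O(R^2)$ in the disk. By (B3) and a Neumann series, $\|K^{-1}\|\le e^{n_1}$ there. By (V2), $W$ is analytic for ${\rm Re}\,\zeta>0$, with $\|W\|\le Ce^{n_1+|\zeta|}$. Its rank is at most $M$.

Set $\Phi(\zeta)=\det(1+K^{-1}W)$, $X=2R^{1/20}$ and $T=CMn_2$. Then $|\Phi|\le e^T$ on $|\zeta-2X|<2X$.

Since $Re^{-n_2^{1/20}}\ll r$, there is $\zeta_1\in[1,2]$ at which every $n_2$-box in $[-R,R]$ is good. At this point, (B3) with empty $B$ bounds $\mathcal G_{[-R,R]}$ by $e^{n_2}$. The identity $(1+K^{-1}W)^{-1}=1-\mathcal G_{[-R,R]}W$ then gives $|\Phi(\zeta_1)|\ge e^{-T}$.

We claim that

$$\ln|\Phi|\ge-CTX^3\quad\text{on }[1,X],\text{ outside a set of length }e^{-X}.$$

To see this, rescale to the unit disk. The points in question are at least $1/(2X)$ from its boundary. Factor $e^{-T}\Phi$ into a Blaschke product and a zero-free function, and consider their contributions to $-\ln|\Phi|$.

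- The zero-free factor contributes at most $CTX^2$, by Harnack's inequality.
- The bound at $\zeta_1$ gives $\sum(1-|z_i|)\le CTX$ for the zeros. Those with $1-|z_i|<1/(4X)$ therefore contribute at most $CTX^2$.
- At most $CTX^2$ zeros remain. By Cartan's lemma for polynomials, they contribute at most $CTX^3$ outside disks of total radius $e^{-2X}$.

This proves the claim.

At most $2M$ singular values of $1+K^{-1}W$ differ from $1$. The lower bound on $\Phi$ thus gives $\ln\|\mathcal G_{[-R,R]}\|\le CTX^3\le CR^{0.265}<\sqrt R$. Including the parts $\zeta>X$, the excluded phases have total measure at most $Ce^{-X}\le e^{-R^{1/20}}$.

*Step 5: decay at scale $R$.* Let $\psi=\mathcal G_{[-R,R]}(\cdot,e)$ and $|x-e|\ge R$. Between $x$ and $e$ there is a run of $cR/n_1^6$ sites with fair boxes. Iterating the equation in these boxes gives $|\psi|\le2^{-cR/n_1^7}e^{\sqrt R}$ at the two middle sites of the run.

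Cut $\psi$ between those sites and keep the part containing $x$. Applying $h-E$ to this part gives a vector supported on the two sites. Hence $|\psi(x)|\le2e^{2\sqrt R}2^{-cR/n_1^7}<1/8$. This completes the induction for (B2).

*Step 6: conclusion.* Take $R=\lceil e^{\sqrt n}\rceil$, $\eta=e^{-6\sqrt n}$, and let $B$ be the set of sites with unfair $n$-boxes. The operator $h_{[-R,R]}$ has at most $|B|$ eigenvalues in $[E-\eta,E+\eta]$. Otherwise a vector in their spectral subspace would vanish on $B$ and contradict (B3).

Averaging over $\theta$ gives $N([E-\eta,E+\eta])\le Ce^{-n^{1/20}}+C/R$. This is at most $\exp(-|\ln\eta|^{1/20})$, and the same bound follows for all small $\eta$. Dyadic summation of $\frac12\int\ln[1+\eta^2/(x-E)^2]\,dN$ proves the first estimate in (B1).

Finally, undo the division by $\langle E\rangle$. Differentiate the log-determinant while switching on the hopping in (S), or the potential in (D). This gives

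$$|U(z)-U_0(z)|\le C\varepsilon/|{\rm Im}\,z|\quad\text{for every nonreal }z.\tag{B4}$$

Also $|U_0(E+i\eta\langle E\rangle)-U_0(E)|\le C\sqrt\eta$, by (V3) in (S) and by the explicit formula in (D). Taking $\eta=\sqrt\varepsilon$ proves the second estimate. ∎

## APPENDIX C: ELIMINATION OF NONRESONANT SITES

Let $A\subset\mathbb Z$ have bounded gaps. Its *segments* are the maximal intervals of $\mathbb Z\setminus A$. We call $A$ *$(\nu,K)$-screening* at a real energy $E$ if two conditions hold on every segment.

1. $\|\mathcal G_\Lambda\|\le K$.
2. The solution equal to $1$ at either adjacent point of $A$, and to $0$ at the other, is bounded by $e^{-\nu d}$ at distance $d$ from the first point.

The Schur complement $\mathcal F$ of $h-E$ onto $A$ is then tridiagonal. We call its diagonal entries *pivots*. We will always have $c\le\nu\le\kappa$ and $b\le Ce^{-\kappa}$. Neighbors in $A$ at distance $d$ are therefore coupled by at most $Ce^{-\nu d}$.

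**Lemma 3.** Let $A$ be $(\nu,K)$-screening with spacings at least $d$, and let $A'\subset A$ have bounded gaps. Suppose that the pivots on $A\setminus A'$ have modulus at least $\rho$, where $\rho\le1$. Suppose also that $\Xi=\nu d$ is large and that $\Xi^{1/3}\ge\ln(1/\rho)$.

Then $A'$ is $(\nu',K+C/\rho)$-screening, with $\nu'=\nu(1-\Xi^{-1/3})$. Its pivots change by at most $e^{-\Xi}$. The number of negative eigenvalues of $h-E$ on a new segment is the total for its old segments plus the number of its negative pivots.

*Proof.* On a new segment, $\mathcal F$ is diagonally dominant, with inverse bounded by $2/\rho$. Block inversion gives the resolvent bound. Additivity of inertia under Schur complements gives the count.

Let $0=x_0<\dots<x_l$ be the points of $A$ from one end of the segment to the other. Take $\psi(x_0)=1$ and $\psi(x_l)=0$. Backward induction in the equation $\mathcal F\psi=0$ gives

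$$|\psi(x_i)|\le\frac C\rho e^{-\nu(x_i-x_{i-1})}|\psi(x_{i-1})| .$$

This bounds the change of the pivot. It also gives $|\psi(x_i)|\le\sigma e^{-\nu'x_i}$ for $i\ge1$, with $\sigma=e^{-\Xi^{2/3}/2}$.

For $x_i<j<x_{i+1}$ we have $|\psi_j|\le|\psi(x_i)|e^{-\nu(j-x_i)}+|\psi(x_{i+1})|$. This is at most $e^{-\nu'j}$, because $2\sigma\le1-e^{-(\nu-\nu')}$. ∎

Put $\Omega=\kappa m\ge1/\delta_0$ and $\delta_{n+1}=\delta_n^{20}$. Let $n_*$ be the first index with $\delta_{n_*-1}\le\Omega^{-300}$. Then $\delta_{n_*}\ge\Omega^{-C}$.

A quantity is *negligible* at level $n$ if it is $O(\exp(-\delta_n^{-c}))$, with $c$ independent of $n$. We use the following consequence of a difference quotient.

**(I)** If a function is negligible on a real cube of side $\delta_n^C$, and its second derivatives are $O(\delta_n^{-C})$, then its gradient at the center is negligible.

Give site $j$ the *offset* $y=p(|\theta+j\beta|_{\mathbb T}-\theta_*)$, and let $A_n$ be the set of sites with $|y|<\delta_n$. This set consists of partners $(j,j+m)$, with phases $\pm\theta_*+y/p$ and offsets $\pm y$.

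Regularity in (S), and $p\asymp m$ in (D), give

$$p\,|(j-m)\beta|_{\mathbb T}\ge c(1+|j|/p)^{-2}\qquad(j\ne m).\tag{C1}$$

Points of $A_n$ that are not partners are therefore at least $c\delta_n^{-1/2}$ apart. The gaps of $A_n$ are at most $Cp/\delta_n$.

Next, $2\theta_j\equiv(2j-m)\beta$. If $m$ is even, admissibility gives $\theta_{m/2}\equiv1/2$. Thus (C1) also keeps every $\theta_j$ away from the singularity. Together with (V2), it gives

$$p|\theta_j|_{\mathbb T}\ge c\delta_n^2,\qquad|\partial_yv(\theta_j+y/p)|\le C\delta_n^{-4}\tag{C2}$$

for $|j|\le Cp/\delta_n$ and complex $|y|\le\delta_n^3$.

**Lemma 4.** For $0\le n\le n_*$ there are real $E_n$ and functions $f_n$, analytic on

$$D_n=\{|y|,\ |E-E_n|,\ |\xi|\le2\delta_n\}$$

and real for real arguments, with these properties.

(a) $f_n(0,E_n,0)$ is negligible, as is $E_n-E_{n-1}$ for $n\ge1$. On $D_n$, $\nabla f_n=(1,-Z,-Y)+o(1)$.

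(b) In the real window $W_n=\{|E-E_n|,|\xi|\le\delta_n^2\}$, the set $A_n$ is $(\nu_n,\delta_n^{-2})$-screening, with $\nu_n=\kappa(1-o(1))$. On each segment, $h-E$ has as many negative eigenvalues as there are sites with negative offset.

(c) In $W_n$, the pivot at offset $y$ is $f_n(y,E,\xi)$ up to a negligible error. For $n\ge1$ the error is at most $\exp(-\delta_{n-1}^{-2/5})$.

*Proof.* For $n=0$, use $E_0$ and $f_0$ from Sec. V. In (S), start from $A=\mathbb Z$ and $\nu=\kappa$, with pivots $v-E$.

In (D), start from the sites with $|\theta+j\beta|_{\mathbb T}\le\sqrt{\theta_*}$. They are at least $c/\sqrt{\theta_*}$ apart, and $|v|\le C\sqrt\varepsilon$ between them. On the segments, $h-E\ge c$. The maximum principle gives screening with $\nu=\kappa-o(1)$. Comparison with the free half-line gives the pivots $v+\sqrt{E^2-4b^2}+O(\sqrt\varepsilon)$.

In both limits, $v$ increases with $|\theta|_{\mathbb T}$. The pivots outside $A_0$ thus have modulus at least $\delta_0/2$ and the sign of $y$. Lemma 3 establishes level $0$.

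Suppose that level $n<n_*$ is established. Let $E_{n+1}$ be the zero of $f_n(0,\cdot,0)$. By (a), $E_{n+1}-E_n$ is negligible. In $W_{n+1}$, the pivots on $A_n\setminus A_{n+1}$ have modulus at least $\delta_{n+1}/2$ and the sign of $y$. Lemma 3 applies with

$$\Xi_n\ge c\min(\Omega,\delta_n^{-1/2})\ge\delta_n^{-c}.$$

Since $\sum_n\Xi_n^{-1/3}=o(1)$, this proves (b).

Let $-d_-<0<d_+$ be the neighbors of $0$ in $A_n$ at phase $\theta_*$. Define $f_{n+1}$ as the Schur complement onto site $0$ of $h(\theta_*+y/p)-E$, restricted to $(-d_-,d_+)$.

By (C2) and a Neumann series, $f_{n+1}$ is analytic and $O(\delta_n^{-2})$ within distance $\delta_n^7$ of $(0,E_{n+1},0)$. Its second derivatives on $D_{n+1}$ are $O(\delta_n^{-16})$. Its gradient therefore varies there by $O(\delta_n^4)$.

For real $|y|<\delta_{n+1}$, the new segments next to $0$ contain $(-d_-,0)$ and $(0,d_+)$. If $d_+=m$, the right segment is exactly $(0,m)$ and causes no error. In every other case $d_\pm\ge c\delta_n^{-1/2}$. Truncating the decaying solution at $\pm d_\pm$ then changes the pivot by at most $C\delta_n^{-2}e^{-\nu_{n+1}d_\pm}$. This proves (c) for phases near $\theta_*$. Reflection gives it for phases near $-\theta_*$.

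The old and new pivots differ negligibly, by Lemma 3. Hence $f_{n+1}-f_n$ is negligible on a real cube of side $\delta_{n+1}^2$. Now (I), Eq. (7) and summation over the levels prove (a). ∎

## APPENDIX D: PROOF OF THE PROPOSITION

*Step 1: the tunneling amplitude.* Let $E_*$ be the zero of $f_{n_*}(0,\cdot,0)$. Since $m\le C\Omega\ll\delta_{n_*-1}^{-1/2}$, partners are neighbors at the last two levels. Their coupling is

$$\tau(y,E,\xi)=-\frac{b^m}{\det(h_{[1,m-1]}(\theta_*+y/p)-E)} .$$

The reflection $j\mapsto m-j$ shows that $\tau$ is even in $y$. By (C2), $|\nabla\ln\tau|\le Cm\delta_{n_*-1}^{-6}$. Thus $|\tau|=\tau_*(1+o(1))$ on $D_{n_*}$. Screening gives $\tau_*\le e^{-\Omega(1-o(1))}$.

For the opposite bound, note that $\theta_1,\dots,\theta_{m-1}$ are $c/m$-separated and at least $c/m$ from $0$. In (S), Hadamard's inequality bounds the determinant by $\prod_jC/|\theta_j|_{\mathbb T}\le C^m$.

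In (D), the determinant obeys a two-term recursion. Its free part has roots $b_0e^{\pm\kappa+o(1)}$, whose difference is $1+o(1)$. In their eigenbasis we obtain the bound

$$C\prod_j\big(b_0e^{\kappa+o(1)}+C|v(\theta_j)|\big).$$

Here $b_0e^\kappa\ge1$ and $\sum_j|v(\theta_j)|\le C\varepsilon m$. This proves (8) in both limits.

*Step 2: reduction to pairs.* Fix $n\le n_*$ and $(E,\xi)\in W_n$. Write $\delta=\delta_n$, $f(y)=f_n(y,E,\xi)$ and $u=f(0)$. For $n<n_*$, replace $\tau$ by $0$ in what follows.

By Lemma 4, $\mathcal F$ differs in norm by at most $\epsilon_n$ from the direct sum, over partners, of the blocks

$$\mathcal B(y)=\begin{pmatrix}f(y)&\tau(y)\\ \tau(y)&f(-y)\end{pmatrix},\qquad|y|<\delta .$$

The error $\epsilon_n$ is negligible, and $\epsilon_{n_*}\le C\exp(-\Omega^{120})$.

Split $f$ into its even and odd parts, and use Lemma 4(a) with Cauchy's estimates. For complex $|y|\le3\delta/2$, this gives

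$$\det\mathcal B(y)=u^2-\tau(0)^2-y^2(1+o(1)).\tag{D1}$$

The determinant is an analytic function of $y^2$, real on the real axis. It has exactly two zeros $\pm y_0$ in $|y|<\delta$, counted with multiplicity. The number $y_0^2=(u^2-\tau(0)^2)(1+o(1))$ is real.

*Step 3: a local formula for $U$.* Let $P$ project on $A_n$, and set $\eta=\sqrt{\epsilon_n}$. Take long boxes $\Lambda$ bounded by points of $A_n$. For almost every phase, every limit point of

$$|\Lambda|^{-1}\ln|\det(h_\Lambda-E-i\eta P)|\tag{D2}$$

lies between $U(E)$ and $U(E+i\eta)$.

Indeed, for Hermitian $X$, the quantity $|\det(X-iX')|$ increases with $X'\ge0$, as differentiation shows. This gives the upper bound. For the lower bound, subtract a further $i\eta'$ on all sites and let $\eta'\to0$. This is legitimate because the inverse of $h_\Lambda-E-i\eta P$ is bounded by $\delta^{-2}+C/\eta$, uniformly in $\Lambda$.

The determinant in (D2) is the product of the segment determinants and $\det(\mathcal F-i\eta)$. Replacing $\mathcal F$ by the blocks changes (D2) by $O(\epsilon_n/\eta)$. The ergodic theorem and Lemma 2 therefore give

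$$U(E)=U_n^{\rm seg}+\frac1p\int_{-\delta}^{\delta}\ln|\det(\mathcal B(y)-i\eta)|\,dy+O(\omega(\eta)).$$

Here $U_n^{\rm seg}$ is the mean log-determinant of the segments per site. Its second derivatives in $(E,\xi)$ are $O(\delta^{-4})$.

Move the integration path to the upper semicircle $\mathcal C$ from $-\delta$ to $\delta$. A zero crossed at height $y'$ contributes $2\pi y'$ to the real part. The term $i\eta$ moves the zeros $\pm y_0$ by $O(\sqrt\eta)$. On $\mathcal C$ we have $|f(\pm y)|\ge\delta/2$. Consequently

$$U(E)=\widetilde U_n(E,\xi)+\frac{2\pi}p|{\rm Im}\,y_0|+O\big(\omega(\eta)+\tau(0)^2/\delta\big),\tag{D3}$$

where

$$\widetilde U_n=U_n^{\rm seg}+\frac1p\,{\rm Re}\int_{\mathcal C}\ln[f(y)f(-y)]\,dy,\qquad|\nabla^2\widetilde U_n|\le C\delta_n^{-4}.$$

Thus $U-\widetilde U_n$ is negligible at every level. At level $n_*$, we have $\omega(\eta)\le e^{-\Omega^2}$, so the error in (D3) is $o(\tau_*)$.

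*Step 4: ordering of the Lyapunov exponent.* By (B1) and (D3), the differences $\widetilde U_0-U_0$ and $\widetilde U_{n+1}-\widetilde U_n$ are negligible on their common windows. Apply (I), sum over the levels, and use (7). This gives

$$\nabla(\widetilde U_n-\ln b)=(-g,-Z)+o(1)$$

within distance $2\delta_n^5$ of $(E_n,0)$.

Set $\gamma_*=\widetilde U_{n_*}(E_*,0)-\ln b_0$, and let $|\xi|\le3g\tau_*$. At every level, $\tau_*$ and $E_*-E_n$ are negligible. We distinguish three energy ranges.

First let $|E-E_*|\le\delta_{n_*}^5$. Here $u=-Z(E-E_*)-Y\xi+o(|E-E_*|+|\xi|)$. Equations (7) and (D3) give

$$\gamma(E)=\gamma_*+\frac{gu-\xi}Z+\frac{2\pi}p\sqrt{(\tau_*^2-u^2)_+}+o(\tau_*+|u|).\tag{D4}$$

Next let $\delta_{n+1}^5\le|E-E_*|\le\delta_n^5$ with $n<n_*$. Compare $E$ and $E_*$ at level $n$. The errors are negligible, so

$$\gamma(E)-\gamma_*=-g(E-E_*)(1+o(1)).$$

Finally let $|E-E_*|\ge\delta_0^5$ and $E\le\max\Sigma$. We claim that $\gamma(E)-\gamma_*$ has the sign of $E_*-E$ and modulus at least $c\delta_0^5$.

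In (S), this follows from (B1), the monotonicity and continuity of $G$, and $\max\Sigma\le\max V+2b$. In (D), the same argument with $U_0$ covers $E\le E_0+c_0$. The remaining energies in (D) satisfy $E_0+c_0\le E\le2b+o(1)$. For a small fixed $\eta_1$, Eq. (B4) gives there

$$U(E)\le U(E+i\eta_1)\le U_0(E+i\eta_1)+o(1)\le U_0(E_0)-c .$$

In the second and third ranges, $|\gamma(E)-\gamma_*|\gg\tau_*$.

*Step 5: the gap and its label.* Work at level $n_*$ and fix a small $\sigma>0$. By Lemma 4(b), the segments contribute a density $\lambda_*-2\delta/p$ of negative eigenvalues of $h-E$. The blocks have density $2\delta/p$.

If $|u|\le(1-\sigma)\tau_*$, then (D1) shows that each block has one eigenvalue of each sign. Their moduli are at least $c\sigma\tau_*^2\gg\epsilon_{n_*}$. Additivity of inertia gives $N(E)=\lambda_*$ throughout this interval.

If $u=(1+\sigma)\tau_*$, each block has an eigenvalue at least $\max_\pm f(\pm y)\ge u$. The blocks with $|y|\le c\sqrt\sigma\,\tau_*$ are positive definite, with a margin much larger than $\epsilon_{n_*}$. Hence $N(E)<\lambda_*$. In the same way, $N(E)>\lambda_*$ when $u=-(1+\sigma)\tau_*$.

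The gap with label $\lambda_*$ is therefore open. Its edges $E_\mp$ lie at $u=\pm\tau_*(1+o(1))$. Substituting in (D4), and using Step 4 for the other energies, gives all the assertions of the Proposition. ∎

## REFERENCES

[1] X. Deng, S. Ray, S. Sinha, G. V. Shlyapnikov, and L. Santos, Phys. Rev. Lett. **123**, 025301 (2019).

[2] N. Roy and A. Sharma, Phys. Rev. B **103**, 075124 (2021).

[3] Z. Xu, X. Xia, and S. Chen, Phys. Rev. B **104**, 224204 (2021).

[4] D. Peng, S. Cheng, and X. Gao, Phys. Rev. B **107**, 174205 (2023); arXiv:2301.09029.

[5] *Long-range hopping in a quasiperiodic potential weakens the non-Hermitian skin effect*, arXiv:2410.18660.

[6] S. Gandhi and J. N. Bandyopadhyay, Phys. Rev. B **111**, 174210 (2025).

[7] I. Ya. Goldsheid and B. A. Khoruzhenko, Phys. Rev. Lett. **80**, 2897 (1998).

[8] P. W. Brouwer, P. G. Silvestrov, and C. W. J. Beenakker, Phys. Rev. B **56**, R4333 (1997).

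[9] Y. Liu, Q. Zhou, and S. Chen, Phys. Rev. B **104**, 024201 (2021); X. Wang, Z. Wang, J. You, and Q. Zhou, arXiv:2304.02486.

[10] Y. Wang and Z. Zhang, arXiv:1311.4282; J. Xu, L. Ge, and Y. Wang, arXiv:2006.03381.

[11] L. Ge, Y. Wang, and J. Xu, arXiv:2503.06918.

[12] Ya. G. Sinai, J. Stat. Phys. **46**, 861 (1987).

[13] J. Fröhlich, T. Spencer, and P. Wittwer, Commun. Math. Phys. **132**, 5 (1990).

[14] J. Bourgain, M. Goldstein, and W. Schlag, Acta Math. **188**, 41 (2002); J. Bourgain, *Green's Function Estimates for Lattice Schrödinger Operators and Applications* (Princeton University Press, 2005).

[15] E. Sorets and T. Spencer, Commun. Math. Phys. **142**, 543 (1991).
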